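\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hmargin=2.5cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problems}[theorem]{Classification Problems}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathsf{k}}
\newcommand{\Nz}{\mathbb N}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\gr}{\textup{gr}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Free stabilization and classification]{Free stabilization and the classification conjectures for Leavitt path algebras}
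\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hazrat's Graded Classification Conjecture is now known to fail for primitive graphs. We show that for these graphs it becomes true after a free product with the Leavitt algebra $L_\infty$, an operation that does not change the pointed graded Grothendieck module. The same operation gives a positive answer to the algebraic Kirchberg--Phillips question over every field. For the latter, a single free invertible variable is enough. More generally, we classify all free products of at least two purely infinite simple Leavitt path algebras of finite graphs. For arbitrary finite graphs with no sinks, we prove that graded $K$-theory classifies Leavitt path algebras up to adjoining two units that commute with prescribed idempotents.
\end{abstract}

\maketitle

\section{Introduction}

A finite directed graph $E$ determines both a shift of finite type and, for each field $\K$, a $\Zz$-graded algebra $L(E)=L_\K(E)$, its Leavitt path algebra \cite{AAS}. The computable invariants of the shift reappear in the $K$-theory of the algebra. The Bowen--Franks group is $K_0(L(E))$. Krieger's dimension module, which describes the adjacency matrix up to shift equivalence \cite{LM}, is the graded Grothendieck group $K_0^{\gr}(L(E))$. The classification program for Leavitt path algebras asks whether these invariants are complete \cite{Haz,ALPS,CH}. Below, a map on $K$-theory is \emph{pointed} if it preserves the class of the identity.

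\begin{problems}\label{problems}
Let $E$ and $F$ be finite graphs with no sinks.
\begin{enumerate}[\upshape(1)]
\item \textup{(Graded Classification Conjecture.)} Does a pointed isomorphism $K_0^{\gr}(L(E))\cong K_0^{\gr}(L(F))$ of ordered $\Zz[x,x^{-1}]$-modules force $L(E)$ and $L(F)$ to be graded isomorphic?
\item \textup{(Algebraic Kirchberg--Phillips question.)} If $L(E)$ and $L(F)$ are purely infinite simple, does a pointed isomorphism $K_0(L(E))\cong K_0(L(F))$ force them to be isomorphic?
\end{enumerate}
\end{problems}

Ara and Pardo \cite{AP} answered (1) up to a locally inner twist. Arnone \cite{Arn1} and Va\v{s} \cite{Vas} lifted maps of the invariant to graded homomorphisms, and Arnone \cite{Arn2} obtained a classification up to graded homotopy for primitive graphs. Building on \cite{ART}, Brix, Dor-On, Hazrat and Ruiz \cite{BDHR} constructed a graded isomorphism when the shift equivalence is unital and aligned. Some hypothesis of this kind is unavoidable. Bilich and Dor-On \cite{BD} recently proved that graded Morita equivalence implies strong shift equivalence, and used the examples of Kim and Roush \cite{KR} to refute (1) for primitive graphs.

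For (2), Abrams, Louly, Pardo and Smith \cite{ALPS} obtained an isomorphism when the adjacency matrices also satisfy $\det(I-A)=\det(I-B)$, and Corti\~nas and Montero \cite{CM} gave a classification up to homotopy. The basic test case for the sign of the determinant is the Leavitt algebra $L_2$ together with its Cuntz splice $L_{2_-}$.

In C*-algebra theory, classification is often achieved after tensoring with an algebra that $K$-theory cannot distinguish from the scalars, such as the Cuntz algebra $\mathcal O_\infty$. Algebraic tensor products are much more rigid \cite{AC}. Our main result is that \emph{free} products do the job for both problems. Let $L_\infty$ be the algebra generated by $s_i,s_i^*$, $i\geq1$, with $s_i^*s_j=\delta_{ij}$, placed in degree zero. We write $*$ for the unital free product over $\K$. The inclusion $L(E)\subseteq L(E)*L_\infty$ induces isomorphisms of the pointed groups $K_0$ and of the pointed modules $K_0^{\gr}$.

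\begin{theorem}\label{thm:main}
Let $\K$ be a field and let $E$ and $F$ be finite graphs.
\begin{enumerate}[\upshape(1)]
\item Suppose $E$ and $F$ are primitive and neither is a single loop. Then
\[
L(E)*L_\infty\cong_{\gr}L(F)*L_\infty
\]
if and only if there is a pointed isomorphism $\theta\colon K_0^{\gr}(L(E))\to K_0^{\gr}(L(F))$ of ordered $\Zz[x,x^{-1}]$-modules.
\item Suppose $L(E)$ and $L(F)$ are purely infinite simple. Then $L(E)*L_\infty\cong L(F)*L_\infty$ if and only if there is a pointed isomorphism $\theta\colon K_0(L(E))\to K_0(L(F))$.
\end{enumerate}
In both cases every such $\theta$ is induced by an isomorphism of algebras, graded in case \textup{(1)}.
\end{theorem}

No alignment or determinant condition appears, and the conclusion is an isomorphism rather than a homotopy equivalence. In particular, the algebras in the pointed counterexample of \cite{BD} become graded isomorphic.

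In the ungraded case a much smaller free factor is enough. This follows from a complete classification of free products.

\begin{theorem}\label{thm:free}
Let $S=S_1*\cdots*S_m$ and $S'=S'_1*\cdots*S'_{m'}$, where $m,m'\geq2$. Suppose each factor is either $\K[t,t^{-1}]$ or a purely infinite simple Leavitt path algebra of a finite graph, and that $S_1$ and $S_1'$ are of the second kind. Then $S\cong S'$ if and only if $m=m'$ and there is a pointed isomorphism $K_0(S)\to K_0(S')$. When $m=m'$, every such isomorphism lifts.
\end{theorem}

For example, over every field,
\[
L_2*\K[t,t^{-1}]\;\cong\;L_{2_-}*\K[t,t^{-1}]\;\cong\;L_2*L_2\;\cong\;L_3*L_4 .
\]

Our last result removes primitivity and retains the order on $K_0^{\gr}$. A \emph{partition of unity} in a graded algebra $S$ is a finite set of nonzero orthogonal idempotents of degree zero with sum $1$. Given two of them, let $S\langle P_1,P_2\rangle$ be obtained from $S$ by adjoining invertible elements $t_1,t_2$ of degree zero, subject only to the condition that $t_i$ commutes with $P_i$.

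\begin{theorem}\label{thm:all}
Let $E$ and $F$ be finite graphs with no sinks. There is a pointed isomorphism $K_0^{\gr}(L(E))\cong K_0^{\gr}(L(F))$ of ordered $\Zz[x,x^{-1}]$-modules if and only if
\[
L(E)\langle P_1,P_2\rangle\cong_{\gr}L(F)\langle Q_1,Q_2\rangle
\]
for some partitions of unity $P_1,P_2$ in $L(E)$ and $Q_1,Q_2$ in $L(F)$.
\end{theorem}

We do not settle Problem~\ref{problems}(2) itself. By Theorem~\ref{thm:free}, it is equivalent to cancelling the free factor $\K[t,t^{-1}]$.

The proofs take place among Bergman's universal algebras \cite{Ber}, which include the Leavitt path algebras of separated graphs \cite{AG} and hypergraphs \cite{Pre1}. The moves we use are graded, pointed forms of moves of Preusser \cite{Pre2}, who also related them to Tietze transformations. Theorem~\ref{thm:all} is an application of Tietze's classical argument. Realizing row operations by moves goes back to Franks \cite{Fra} and was developed by Boyle and Wagoner \cite{BW}. That infinitely many edges can absorb the sign of a determinant was seen by S\o rensen \cite{Sor} and by Ruiz and Tomforde \cite{RT}. The new step is to rewrite the relations of the free factor so that they alone make one projective module dominate all others, in all degrees. After this, positivity no longer restricts row operations on the relations of the graph.

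Section~\ref{sec:basics} fixes notation, and Section~\ref{sec:moves} establishes the general result on row operations. In Section~\ref{sec:standard} we bring Leavitt path algebras into a form to which it applies. The three theorems are proved in Sections~\ref{sec:main}, \ref{sec:free} and~\ref{sec:all}.

\section{Basic definitions}\label{sec:basics}

\subsection{Gradings}
Algebras and their isomorphisms are over a fixed field $\K$. We treat the graded and ungraded cases together. Thus $\Gamma$ is either the infinite cyclic group generated by $x$ (the \emph{graded case}) or the trivial group (the \emph{ungraded case}, where $x=1$ and degrees are ignored). Put $\Lambda=\Zz[\Gamma]$. For a graded algebra $S$, let $V^{\gr}(S)$ be the monoid of isomorphism classes of finitely generated graded projective right modules, with $x[P]=[P(-1)]$. Its group completion is $K_0^{\gr}(S)$. In a commutative monoid, $a\leq b$ means that $b=a+c$ for some $c$.

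\subsection{Presentations and their algebras}
For a set $X$, let $W(X)$ be the free commutative monoid on the symbols $x^mv$, where $x^m\in\Gamma$ and $v\in X$. We call $x^ma$ a \emph{translate} of $a$, and say that $b$ \emph{contains} $a$ if $a\leq b$ in $W(X)$.

A \emph{presentation} $\cP=(X,R)$ consists of a set of generators $X$ and a family $R$ of relations $\ell_\rho=r_\rho$, whose sides are nonzero elements of $W(X)$. Repeated and trivial relations are allowed and are part of the data. Let $M(\cP)$ be the quotient of $W(X)$ by the $\Gamma$-invariant congruence generated by $R$. Its group completion is
\[
G(\cP)=\Lambda^{(X)}/\langle r_\rho-\ell_\rho:\rho\in R\rangle .
\]
We call $r_\rho-\ell_\rho$ the \emph{row} of $\rho$. No nonzero element of $W(X)$ is congruent to $0$.

Fix an ordering of the terms of each element of $W(X)$. Let $a=\sum_ix^{m_i}v_i$ and $b=\sum_jx^{n_j}w_j$, and let $S$ be a graded algebra in which the generators are orthogonal idempotents of degree zero. An \emph{$(a,b)$-matrix} over $S$ is a matrix $T$ with $T_{ij}\in v_iSw_j$ homogeneous of degree $n_j-m_i$. An \emph{inverse} of $T$ is a $(b,a)$-matrix $T^{-1}$ with $TT^{-1}=\diag(v_i)$ and $T^{-1}T=\diag(w_j)$.

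The algebra $L(\cP)$ is the universal graded algebra generated by orthogonal idempotents $v\in X$ and, for each $\rho\in R$, by the entries of an $(\ell_\rho,r_\rho)$-matrix $T_\rho$ and of its inverse. A \emph{pointed presentation} is a pair $(\cP,u)$ with $0\neq u=\sum_ix^{m_i}v_i\in W(X)$. Its algebra $L(\cP,u)$ consists of the square matrices with $(i,j)$-entry in $v_iL(\cP)v_j$. Such a matrix has degree $d$ when each $(i,j)$-entry has degree $d+m_j-m_i$. If $u$ is a generator, then $L(\cP,u)=uL(\cP)u$.

We use Bergman's theorem \cite[Theorem~5.2]{Ber}, in the graded form given in \cite{Pre1}; see also \cite{HLP}. It says that $v\mapsto[vL(\cP)]$ defines a $\Gamma$-equivariant isomorphism $M(\cP)\cong V^{\gr}(L(\cP))$. In all our pointed presentations, each generator is dominated in $M(\cP)$ by a sum of translates of $u$. Morita theory then gives
\begin{equation}\label{eq:bergman}
V^{\gr}(L(\cP,u))\cong M(\cP),\qquad K_0^{\gr}(L(\cP,u))\cong G(\cP),
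\end{equation}
with the class of the identity corresponding to $u$.

\subsection{Leavitt path algebras and free products}
A finite graph $E$ with no sinks gives the pointed presentation
\[
\cP_E\colon\quad v=\sum_{s(e)=v}x\,r(e)\quad(v\in E^0),\qquad\qquad u_E=\sum_{v\in E^0}v .
\]
The matrix of the relation at $v$ is the row of edges leaving $v$, and its invertibility is expressed by the Cuntz--Krieger relations. Hence $L(\cP_E,u_E)=L(E)$. In the graded case $M(\cP_E)$ is cancellative \cite{AHLS}, so it is the positive cone of $K_0^{\gr}(L(E))$.

The graph $E$ is \emph{primitive} if a power of its adjacency matrix has only positive entries. If $L(E)$ is purely infinite simple, then $E$ has no sinks and all its cycles lie in one strongly connected component. This component is not a single cycle, and no edge leaves it \cite[Chapter~3]{AAS}.

The presentation with one generator $u$ and one relation $u=u$ gives $\K[t,t^{-1}]$. The presentation with generators $u,z_1,z_2,\dots$ and relations
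\[
\cT\colon\quad u=u+z_1,\qquad z_n=u+z_{n+1}\quad(n\geq1)
\]
describes the desingularization of a vertex with infinitely many loops. Therefore $L(\cT,u)\cong L_\infty$ \cite[Section~5]{AA}, concentrated in degree zero.

\begin{lemma}\label{lem:coproduct}
If the generating sets of $\cP$ and $\cP'$ meet in a single generator $u$, then $L(\cP\cup\cP',u)\cong_{\gr}L(\cP,u)*L(\cP',u)$.
\end{lemma}

\begin{proof}
Put $S=L(\cP,u)$, $S'=L(\cP',u)$ and $D=S*S'$, and let $\pi\colon D\to L(\cP\cup\cP',u)$ be the natural graded map. A nonzero monomial can pass between matrix entries from $\cP$ and from $\cP'$ only at the idempotent $u$, so $\pi$ is onto.

The modules $D\otimes_SuL(\cP)$ and $D\otimes_{S'}uL(\cP')$ are direct sums of their components at the generators, and both have component $D$ at $u$. Identifying these two components produces a right $L(\cP\cup\cP')$-module. On its component at $u$, the element $\pi(d)$ acts as right multiplication by $d$. Thus $\pi$ is injective.
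\end{proof}

\section{Moves on pointed presentations}\label{sec:moves}

\begin{definition}
Two pointed presentations are \emph{equivalent} if they are connected by finitely many of the following moves and their inverses.
\begin{enumerate}[\upshape(M1)]
\item \emph{Adjoin} a set of new generators $y$, each with one relation $y=a_y$, where $a_y\neq0$ involves only old generators.
\item \emph{Slide}: partition the relations as $R_0\sqcup R_1$, and replace the sides of the relations in $R_1$ by elements congruent to them modulo $R_0$.
\item Replace the point $u$ by a congruent element.
\end{enumerate}
\end{definition}

A single move may involve infinitely many generators or relations. Each move comes with an evident identification of the monoids. A relation may never be used to alter itself, and a redundant relation may not be discarded.

If a relation has the form $y=a$ and no translate of $y$ occurs in $a$, we can \emph{eliminate} $y$. To do so, substitute $a$ for $y$ everywhere else by (M2) and (M3), and then apply the inverse of (M1).

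\begin{lemma}[cf.\ \cite{Pre2}]\label{lem:moves}
An equivalence of pointed presentations induces a graded isomorphism of their algebras. Under \eqref{eq:bergman}, it induces the given identification of the monoids.
\end{lemma}

\begin{proof}
If $a$ and $b$ are congruent modulo $R_0$, there is an invertible $(a,b)$-matrix over $L(X,R_0)$. Indeed, a derivation of $b$ from $a$ gives a product of permutation matrices and block sums of some $T_\rho^{\pm1}$ with identity matrices. Conjugation by such a matrix takes care of (M3).

For (M2), let $\ell'_\rho=r'_\rho$ be the new relations. For $\rho\in R_1$, choose over $L(X,R_0)$ an invertible $(\ell'_\rho,\ell_\rho)$-matrix $Y_\rho$ and an invertible $(r_\rho,r'_\rho)$-matrix $Z_\rho$. The substitutions
\[
T'_\rho\longmapsto Y_\rho T_\rho Z_\rho,\qquad T_\rho\longmapsto Y_\rho^{-1}T'_\rho Z_\rho^{-1}\qquad(\rho\in R_1),
\]
with all other generators fixed, define mutually inverse graded homomorphisms.

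For (M1), let $\cP'$ be the larger presentation. Put $a_v=v$ and $T_v=v$ for each old generator $v$, and let $T_y$ be the matrix of the relation $y=a_y$. Consider the algebra of finitely supported block matrices over $L(\cP)$, indexed by the generators $c$ of $\cP'$, in which the rows and columns belonging to $c$ are labelled by the terms of $a_c$. Sending a block $Z$ in position $(c,c')$ to $T_cZT_{c'}^{-1}$ maps this algebra to $L(\cP')$. The inverse sends $y$ to the identity of its block, and sends the entries of $T_y^{\pm1}$ to the corresponding matrix units. Hence $L(\cP)$ is the corner of $L(\cP')$ given by the old generators.

In each case the projective module of an old generator keeps its class, which proves the last assertion.
\end{proof}

Call an element $e$ of a commutative monoid $M$ \emph{large} if $a\leq e$ for all $a\in M$. Large elements stay large in quotients. The following fact is standard.

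\begin{lemma}\label{lem:large}
If $M$ has a large element, then the canonical map to the group completion $G$ restricts to a bijection from the set of large elements onto $G$.
\end{lemma}

\begin{proof}
The set $H$ of large elements satisfies $H+M\subseteq H$. Given $e,e'\in H$, write $e'=2e+a$. Then $e'=e+(e+a)$ with $e+a\in H$, so $H$ is a group. Let $o$ be its neutral element. The homomorphism $M\to H$, $a\mapsto a+o$, is the identity on $H$ and factors through $G$. Thus $H\to G$ is injective. Its image is a subgroup containing $[a+o]=[a]$ for each $a\in M$, so it is onto.
\end{proof}

Let $G$ be a $\Lambda$-module and $I$ a set. A \emph{transvection} of $G^I$ is a map of the following form, for some partition $I=I_0\sqcup I_1$. It fixes the coordinates in $I_0$, and adds to each coordinate in $I_1$ a finite $\Lambda$-linear combination of coordinates in $I_0$.

\begin{proposition}\label{prop:rows}
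Let $\cO$ be a presentation, and let
\[
\cP=\cO\cup\{\ell_i=r_i\}_{i\in I},\qquad\cP'=\cO\cup\{\ell_i=r'_i\}_{i\in I}
\]
have the same generators as $\cO$. Suppose all $r_i$ and $r'_i$ are large in $M(\cO)$. If the families $(r_i-\ell_i)_i$ and $(r'_i-\ell_i)_i$ in $G(\cO)^I$ are related by finitely many transvections, then $\cP$ and $\cP'$ are related by slides.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:large}, every element of $G(\cO)^I$ comes from a family of large right sides. It is therefore enough to treat one transvection, possibly the identity. For $i\in I_0$, the elements $r_i$ and $r_i'$ agree in $G(\cO)$, hence in $M(\cO)$, and we slide these relations first.

Now let $\cO'$ consist of $\cO$ and the relations in $I_0$. For $i\in I_1$, the elements $r_i$ and $r'_i$ are large in $M(\cO')$ and agree in $G(\cO')$. They are congruent modulo $\cO'$ by Lemma~\ref{lem:large}, so a second slide finishes the proof.
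\end{proof}

We call $\cO$ the \emph{base} in an application of this proposition.

\section{Standard presentations}\label{sec:standard}

To use Proposition~\ref{prop:rows} with a free factor, we need every relation of the graph to involve the identity of the algebra.

\begin{definition}
A pointed presentation $(\cP,u)$ with finite generating set $X$ is \emph{standard of order $m$} if
\begin{enumerate}[\upshape(1)]
\item $u\in X$;
\item its relations consist of one with left side $v$ for each $v\in X\setminus\{u\}$, and $m$ with left side $u$;
\item every right side contains a translate of $u$.
\end{enumerate}
In the ungraded case, a relation is \emph{positive} if it has the form $u=u+s$, where $s$ contains $\sum_{v\in X}v$.
\end{definition}

A positive relation alone makes $u$ large, since it gives $2u\leq u$ and $v\leq u$ for all $v$. In a standard presentation every generator dominates a translate of $u$. So if an ungraded standard presentation has a positive relation, every nonzero element is large, and Lemma~\ref{lem:large} gives
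\begin{equation}\label{eq:pi}
M(\cP)=\{0\}\sqcup G(\cP).
\end{equation}

\begin{lemma}\label{lem:standard}
Let $E$ be primitive and not a single loop in the graded case, and let $L(E)$ be purely infinite simple in the ungraded case. Then $(\cP_E,u_E)$ is equivalent to a standard presentation of order $1$. In the ungraded case the relation with left side $u$ can be taken positive.
\end{lemma}

\begin{proof}
View a presentation with one relation $v=r_v$ for each generator as a graph, with an edge $v\to w$ of degree $d$ for each occurrence of $x^dw$ in $r_v$. Call it \emph{mixing} if it is finite, strongly connected and not a single cycle. In the graded case, require also that the edges have positive degrees and that the degrees of the closed paths have greatest common divisor $1$.

A mixing presentation on a set $Y$ has the following property.
\begin{quote}
$(\dagger)$ Given $y\in Y$ and $a\in W(Y)$, repeated substitutions $x^dv\mapsto x^dr_v$ turn $y$ into an element containing a translate of $a$.
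\end{quote}
Indeed, there are two different first-return paths at $y$, of degrees $\alpha$ and $\beta$, say. Expanding along them gives an element containing $x^\alpha y+x^\beta y$, and then one containing $2x^{\alpha+\beta}y$. By iteration we obtain arbitrarily many copies of one translate of $y$. For every $w\in Y$ there is a path from $y$ to $w$, and in the graded case there is one of every sufficiently large degree. Expanding one copy for each term of $a$ proves $(\dagger)$. Clearly $(\dagger)$ persists if further terms are added to the $r_v$.

\emph{Step 1.} In the graded case $\cP_E$ is mixing. In the ungraded case it becomes mixing after we eliminate sources one at a time. Eliminating a generator with no loop preserves mixing, so we may assume that every generator has a loop.

If only one generator $v$ remains, its relation is $v=(p+q)v$ with $p,q\in\Nz[\Gamma]$ nonzero. Adjoin $v'=pv$ and $v''=qv$, slide the old relation to $v=v'+v''$, and eliminate $v$. This gives
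\[
v'=p(v'+v''),\qquad v''=q(v'+v'').
\]
We have now reached a mixing presentation on a set $Y$ of at least two generators, each with a loop. Denote its point by $a\in W(Y)$.

\emph{Step 2.} Choose a term $x^dw$ of some $r_v$ with $w\neq v$. Write $r_w=x^ew+c$, where $c\neq0$ by strong connectivity. Adjoin a generator $h$ with relation $h=x^dc$. Slide the relation of $v$ so that the term $x^dw$ is replaced by $x^{d+e}w+h$.

If we disregard $h$, the relations of $Y$ are still mixing. Only the degree of one edge has changed, and it has increased by the degree $e$ of a loop. So $(\dagger)$ holds for these relations.

\emph{Step 3.} Adjoin $u=a$ and make $u$ the point. By $(\dagger)$, the right side $x^dc$ of the relation of $h$ is congruent, modulo the other relations, to an element containing a translate of $u$. Slide it to this element.

In the ungraded case, $(\dagger)$ also lets us expand $a$ to contain $3v+\sum_{y\in Y}y$. Expand the three copies of $v$, and then two of the resulting copies of $h$. We obtain an element containing $2u+h+\sum_{y\in Y}y$, without using the relation of $u$. So we can slide that relation to a positive one.

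Finally, every generator has a path to $h$. Treat the generators $y\neq h$ in order of increasing distance to $h$, measured in the present graph. If $r_y$ does not yet contain a translate of $u$, substitute in it the right side of a successor that is closer to $h$. This is a slide, and afterwards $r_y$ contains a translate of $u$.
\end{proof}

\begin{lemma}\label{lem:common}
Let $(\cP,u)$ and $(\cQ,u)$ be standard of order $m$, and let $\theta\colon M(\cP)\to M(\cQ)$ be a $\Gamma$-equivariant isomorphism with $\theta(u)=u$. After applying \textup{(M1)} to each, we may assume that they are standard of order $m$ on the same set $X$, define the same congruence on $W(X)$, and that $\theta$ is the identity.
\end{lemma}

\begin{proof}
We may assume that the generating sets meet only in $u$. For each generator $y\neq u$ of $\cQ$, adjoin to $\cP$ a relation $y=a_y$, where $a_y$ represents $\theta^{-1}(y)$. Since $\cP$ is standard, $a_y$ can be chosen to contain a translate of $u$. Enlarge $\cQ$ in the same way using $\theta$. Both congruences are then the kernel of the same map $W(X)\to M(\cQ)$.
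\end{proof}

\section{Lifting isomorphisms of \texorpdfstring{$K$}{K}-theory}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the two parts together. By Lemmas~\ref{lem:moves} and~\ref{lem:standard}, we can write $L(E)\cong L(\cP,u)$ and $L(F)\cong L(\cQ,u)$, with $\cP$ and $\cQ$ standard of order $1$. By Lemma~\ref{lem:coproduct},
\[
L(E)*L_\infty\cong L(\cP\cup\cT,u),\qquad L(F)*L_\infty\cong L(\cQ\cup\cT,u).
\]
In the group completion, the relations of $\cT$ only say that $z_n=(1-n)u$. Thus $G(\cP\cup\cT)=G(\cP)$, and the inclusion of $L(E)$ in $L(E)*L_\infty$ induces a pointed isomorphism of Grothendieck modules. The same holds for $F$.

\emph{Necessity.} An isomorphism of the free products therefore gives a pointed module isomorphism $\theta$. In the graded case we must check that $\theta$ preserves the order. The module $K_0^{\gr}(L(E))$ determines the nonzero eigenvalues of the adjacency matrix, and hence its Perron eigenvalue $\lambda$. By Perron--Frobenius theory, there is a unique additive map $\tau\colon K_0^{\gr}(L(E))\to\mathbb R$ with $\tau(xa)=\lambda^{-1}\tau(a)$ and $\tau(u_E)=1$. The positive cone is $\{0\}\cup\{a:\tau(a)>0\}$; see \cite[Chapter~7]{LM}. So the pointed module determines the order.

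\emph{Sufficiency.} Suppose $\theta$ is given. It yields a pointed isomorphism $M(\cP)\to M(\cQ)$, by cancellativity in the graded case and by \eqref{eq:pi} in the ungraded case. By Lemma~\ref{lem:common}, we may assume that
\[
\cP=\{v=r_v\}_{v\in X},\qquad\cQ=\{v=r'_v\}_{v\in X}
\]
present the same monoid $M$, and that $\theta$ is the identity. We will connect $\cP\cup\cT$ and $\cQ\cup\cT$ by moves that retain the generators in $X$. Lemma~\ref{lem:moves} then gives an isomorphism inducing $\theta$.

\emph{Step 1: comparison of the rows.} The families $b=(r_v-v)_v$ and $b'=(r'_v-v)_v$ generate the same submodule $N\subseteq\Lambda^X$. We claim that
\begin{equation}\label{eq:U}
b'=Ub\quad\text{for some }U\in\mathrm{GL}_X(\Lambda).
\end{equation}
In the graded case, $\Lambda^X/N\cong K_0^{\gr}(L(E))$ is annihilated by $\det(I-xA)\neq0$, where $A$ is the adjacency matrix of $E$. So $N$ has rank $|X|$ over the domain $\Lambda$, and both families are bases. In the ungraded case $N$ is free abelian. The two surjections $\Zz^X\to N$ split and have kernels of equal rank, so they differ by an automorphism of $\Zz^X$. This proves \eqref{eq:U}.

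\emph{Step 2: a common base.} Every element of $M$ is dominated by an integer multiple of $u$. This is clear in the ungraded case. In the graded case, $u_E=\sum_wn_w\,xw$, where $n_w\geq1$ is the number of edges ending at $w$. Hence $xu\leq u$ and $x^{-1}u\leq(\max_wn_w)u$, and the assertion follows.

We can therefore choose $k\geq1$ and $c\in W(X)$ such that
\[
c=ku\ \text{ in }M,\qquad c\ \text{ contains }\ u+\sum_{v\in X}(x^{-1}+1+x)v .
\]
Modulo $\cP$ and the relations of the $z_n$, the element $u+z_1$ is congruent to $ku+z_k$, and hence to $c+z_k$. Slide the first relation of $\cT$ accordingly. Next adjoin generators $d_n$ for $n\geq k$, with relations $d_n=u$. Use these to replace $u$ by $d_n$ in the relation of $z_n$, for all $n\geq k$.

We have transformed $\cP\cup\cT$ into
\begin{equation}\label{eq:normal}
\cO\cup\{v=r_v\}_{v\in X}\cup\{d_n=u\}_{n\geq k},
\end{equation}
where $\cO$ has all the generators and the relations
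\[
u=c+z_k,\qquad z_n=u+z_{n+1}\ \ (1\leq n<k),\qquad z_n=d_n+z_{n+1}\ \ (n\geq k).
\]
Since $\cQ$ presents the same monoid $M$, the same moves transform $\cQ\cup\cT$ into \eqref{eq:normal} with $r'_v$ in place of $r_v$, and with the same $\cO$.

In $M(\cO)$ the first relation gives $2u\leq u$ and $x^{\pm1}u\leq u$. So $\{a:a\leq u\}$ is a $\Gamma$-invariant submonoid. It contains $X$ and $z_k$. It therefore contains $d_n$ and $z_n$ for all $n\geq k$, and also $z_n=(k-n)u+z_k$ for $n<k$. Thus $u$ is large in $M(\cO)$, and so is every element containing a translate of $u$. Proposition~\ref{prop:rows} applies with base $\cO$.

\emph{Step 3: realizing $U$.} Divide the relations $d_n=u$ into consecutive blocks of size $|X|$. By \eqref{eq:U}, the families of rows outside $\cO$ in our two presentations are related by the block diagonal matrix
\[
\diag(U,1,1,1,\dots)=\diag(U,U^{-1},U,U^{-1},\dots)\,\diag(1,U,U^{-1},U,\dots).
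\]
Recall Whitehead's identity $\diag(U,U^{-1})=w(U)w(-1)$, where
\[
w(U)=\begin{pmatrix}1&U\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-U^{-1}&1\end{pmatrix}\begin{pmatrix}1&U\\0&1\end{pmatrix}.
\]
Applied to all pairs of blocks at once, it expresses each of the two infinite factors as a product of six transvections. Proposition~\ref{prop:rows} completes the proof.
\end{proof}

Bilich and Dor-On \cite{BD} construct primitive graphs whose Leavitt path algebras, over every field, have isomorphic pointed ordered graded Grothendieck modules but are not graded isomorphic. So the free factor cannot be omitted.

\begin{corollary}
There are finite primitive graphs $E$ and $F$ such that, over every field, $L(E)*L_\infty\cong_{\gr}L(F)*L_\infty$ while $L(E)\not\cong_{\gr}L(F)$.
\end{corollary}

\section{Free products of purely infinite simple algebras}\label{sec:free}

This section is ungraded. We use the following elementary fact. If $H$ is free abelian of rank less than $q$, then $\mathrm{SL}_q(\Zz)$ acts transitively on the generating $q$-tuples of $H$. Indeed, any two surjections $\Zz^q\to H$ differ by an element of $\mathrm{GL}_q(\Zz)$, and its determinant can be corrected on the nonzero kernel. Recall also that $\mathrm{SL}_q(\Zz)$ is generated by transvections.

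\begin{proof}[Proof of Theorem~\ref{thm:free}]
\emph{The number of factors is an invariant.} For an algebra $D$, let $\overline K_1(D)$ be the quotient of $K_1(D)$ by the classes of scalar automorphisms of projective modules. Put
\[
\chi(D)=\rank K_0(D)-\rank\overline K_1(D).
\]
For a finite graph with no sinks and adjacency matrix $A$, the exact sequence of \cite{ABC} identifies $K_0$ and $\overline K_1$ of its Leavitt path algebra with the cokernel and kernel of $I-A^t$. So $\chi$ vanishes on each factor, including $\K[t,t^{-1}]$.

For free products over a field, Waldhausen's theorem \cite{Wal} gives an exact sequence
\[
\K^\times\to K_1(D)\oplus K_1(D')\to K_1(D*D')\to\Zz\to K_0(D)\oplus K_0(D')\to K_0(D*D')\to0 .
\]
The scalar classes in $K_1(D*D')$ come from those of the factors, and the image of $\K^\times$ is scalar. So the sequence stays exact when $K_1$ is replaced by $\overline K_1$ and $\K^\times$ by $0$. Hence $\chi(D*D')=\chi(D)+\chi(D')-1$, and $\chi(S)=1-m$.

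\emph{Preparation.} Suppose now that $m=m'$ and that $\theta\colon K_0(S)\to K_0(S')$ is a pointed isomorphism. Present each purely infinite factor as in Lemma~\ref{lem:standard}, and each Laurent factor by $u=u$. Joining these at $u$ gives a standard presentation $(\cP,u)$ of order $m$ for $S$.

Let $\rho_i$ be the relation of the $i$th factor with left side $u$. Substitute the right sides of $\rho_2,\dots,\rho_m$ in turn for a copy of $u$ in the right side of $\rho_1$. This makes $\rho_1$ positive for all of $\cP$. Construct $(\cQ,u)$ for $S'$ in the same way.

By \eqref{eq:pi} and Lemma~\ref{lem:common}, we may assume that $\cP$ and $\cQ$ have the same generating set $X$, that their rows generate the same subgroup $N\subseteq\Zz^X$, and that $\theta$ is the identity. Adjoining two further generators equal to $u$ ensures that $\rank N\geq2$.

The relation $\rho_1$ and the relations defining the new generators make $u$ large. We can therefore slide $\rho_2$ to a relation $u=u+s$ that is positive for the enlarged set $X$. Do the same in $\cQ$.

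Put $q=|X|+m-2$, so that $q\geq|X|\geq\rank N$. Whenever a standard presentation has a positive relation $u=u+s$, we may use that relation alone as the base in Proposition~\ref{prop:rows}. The other $q$ rows form a generating tuple of $N/\Zz s$. We can replace this tuple by any tuple in its $\mathrm{SL}_q(\Zz)$-orbit. As new right sides we may take any elements of $W(X)$ that contain $u$ and have the required classes modulo $s$. Such elements exist because $s$ has only positive coefficients, and the presentation remains standard.

\emph{A primitive positive row.} Write $s=js_0$, where $j\geq1$ and $s_0$ is primitive in $N$, that is, part of a basis. The group $N/\Zz s_0$ is nonzero and free of rank less than $q$. Using $\rho_2$ as the base, we can arrange that the row of $\rho_1$ maps to a primitive element of $N/\Zz s_0$.

Adding a multiple of $s$ to that row, we take $\rho_1$ to be a positive relation $u=u+s_1$. The element $s_1$ is primitive in $N$, since its image in $N/\Zz s_0$ is primitive. Likewise, we may assume that $\cQ$ contains a positive relation $u=u+s'_1$ with $s'_1$ primitive in $N$.

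\emph{Comparison.} Now use $\rho_1$ as the base for $\cP$. The group $N/\Zz s_1$ is free of rank at most $q-1$. It therefore has a generating $q$-tuple whose entry at $\rho_2$ is the class of $s'_1$. So we can arrange that $\rho_2$ is $u=u+s'_1$.

This positive relation now belongs to both presentations, and we take it as their common base. The remaining relations have the same left sides, and their rows are two generating $q$-tuples of the free abelian group $N/\Zz s'_1$. These tuples lie in one $\mathrm{SL}_q(\Zz)$-orbit. Proposition~\ref{prop:rows} and Lemma~\ref{lem:moves} give an isomorphism $S\cong S'$ inducing $\theta$.
\end{proof}

By \eqref{eq:bergman}, $K_0$ of such a free product is the direct sum of the groups $K_0(S_i)$, with the classes of the identities identified. This gives the following special cases.

\begin{corollary}
Let $\K$ be any field.
\begin{enumerate}[\upshape(1)]
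\item For finite graphs with purely infinite simple algebras, $L(E)*\K[t,t^{-1}]\cong L(F)*\K[t,t^{-1}]$ if and only if $K_0(L(E))$ and $K_0(L(F))$ are isomorphic as pointed groups.
\item For $p,q\geq2$ and $d=\gcd(p-1,q-1)$, we have $L_p*L_q\cong L_{d+1}*\K[t,t^{-1}]$.
\end{enumerate}
\end{corollary}

\section{Arbitrary graphs with no sinks}\label{sec:all}

We return to the graded case.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Adjoining a unit that commutes with a partition of unity $P$ is the same as adjoining a universal graded automorphism of $pL(E)$ for each $p\in P$. If $a_p\in W(E^0)$ represents $[pL(E)]$, this amounts to adding the trivial relation $a_p=a_p$ to $\cP_E$. The monoid is unchanged. By \eqref{eq:bergman}, the algebras $L(E)$ and $L(E)\langle P_1,P_2\rangle$ have the same pointed ordered graded Grothendieck module. This proves one implication.

Conversely, let $\theta$ be a pointed order isomorphism. For $w\in F^0$, choose $a_w\in W(E^0)$ representing $\theta^{-1}(w)$. For $v\in E^0$, choose $b_v\in W(F^0)$ representing $\theta(v)$. Consider the following presentation on $E^0\sqcup F^0$:
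\[
\cP=\cP_E\cup\{w=a_w\}_{w\in F^0}\cup\cP_F\cup\{v=b_v\}_{v\in E^0}.
\]
The first two families imply the last two, and conversely. Moreover $u_E$ and $u_F$ are congruent.

Slide the last two families, modulo the first two, to the trivial relations $a_w=a_w$ and $v=v$. Then remove the generators in $F^0$. This shows that $(\cP,u_E)$ is equivalent to
\[
\big(\cP_E\cup\{v=v\}_{v\in E^0}\cup\{a_w=a_w\}_{w\in F^0},\ u_E\big).
\]
Since $\sum_wa_w=u_E$ in $V^{\gr}(L(E))$, there is a partition of unity $P_2=\{p_w\}$ with $[p_wL(E)]=a_w$. With $P_1=E^0$, we obtain $L(\cP,u_E)\cong_{\gr}L(E)\langle P_1,P_2\rangle$.

By symmetry, $L(\cP,u_F)\cong_{\gr}L(F)\langle Q_1,Q_2\rangle$, where the idempotents of $Q_1$ have the classes $b_v$ and $Q_2=F^0$. Move (M3) identifies $L(\cP,u_E)$ with $L(\cP,u_F)$. The resulting graded isomorphism induces $\theta$.
\end{proof}

\end{document}
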